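\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}[1]{\langle #1\rangle}

\begin{document}

\title{Vertex Lie algebras, rational functions and vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B69}

\begin{abstract}
A short, self-contained proof is given that the vacuum module of a local
vertex Lie algebra is a vertex algebra and that every restricted module is
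a module for it.
\end{abstract}

\maketitle

\section{Introduction}

Many basic vertex algebras (see [B], [FLM]) are induced modules for
infinite-dimensional Lie algebras, the affine and Virasoro algebras among
them (cf. [FZ]). Dong, Li and Mason treated these examples together as
local vertex Lie algebras. Their main theorem ([DLM], Theorem 4.8) says that
the vacuum module $V(L)$ of such a Lie algebra $L$ is a vertex algebra, and
that each restricted $L$-module is naturally a $V(L)$-module. Versions of it
also appear in [K1], [Pr] and [R].

In this paper we prove the theorem, in the same generality, by elementary
Lie theory. The space of \emph{all} fields on a restricted module is itself
an $L$-module, so the universal property of $V(L)$ defines the vertex
operator map $Y$ at once. The Jacobi identity says that certain operators
preserve the graph of $Y$. This graph is a cyclic $L$-module, so a family of
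operators that is closed under brackets with $L$ need only be tested on the
generator. We use this observation twice. For the generating fields it gives
the commutator formula. The commutator formula is exactly what is needed to
use it for all the fields $Y(u,z)$, and then it gives the Jacobi identity.

The usual proofs go through locality. The one in [DLM] rests on Li's theory
of local systems [Li1] (see also [LL]). The shortest we know obtains the
algebra from the existence theorem ([FKRW], [MP], [K1]; see [K2] for a
compact account) and its modules from Li's theorem, as in [Pr]. That route
requires Dong's lemma on the locality of composite fields, a translation
operator together with Goddard's uniqueness theorem [G], the passage from
locality to the Jacobi identity, and a further argument for modules. Matsuo
and Nagatomo [MN] prove Li's theorem directly, by a three-variable
computation with pairwise local fields (cf. [Ro], Section 3.5.4). We need
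none of these results, and no Poincar\'e--Birkhoff--Witt basis or grading.
The algebra and its modules are handled in one step. Those general theorems
also apply to vertex algebras not of the form $V(L)$, and we do not reprove
them.

The closest earlier work in spirit is that of Vicedo and Young [VY].
Following [FB], they obtain $Y$ and the module maps from coinvariants on the
sphere, for graded vertex Lie algebras, and derive the Jacobi identity from
the rationality of coinvariants with two moving points. They also compare
the coinvariants for $L$ with those for all modes of $V(L)$, which parallels
our two steps. Our argument has one parameter $z$ and forms no coinvariants.
Several of its ingredients are borrowed. Test functions from an arbitrary
differential algebra occur in [K1], Remark 2.7d. The action of rational
functions on linear maps is a formal version of the one used for
$P(z)$-intertwining maps ([HL], [Li2]). Spreading an identity from the vacuum
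along the generators is the idea behind [G] and behind the propagation of
vacua in [TUY]. Working on the direct sum of $V(L)$ and a module is taken
from [Li1] and [DLM]. What we add is the use of the graph to obtain the whole
theorem from two applications of Lemma \ref{lgraph}.

Section 2 sets up the formal calculus. In Section 3 we recall local vertex
Lie algebras and define $Y$. The Jacobi identity and the theorem are proved
in Section 4.

\section{Formal calculus at three points}

We work over $\C$, and $\N$ contains $0$. As in [FLM], a binomial $(x+y)^n$
is expanded in nonnegative powers of its second summand, and
$\delta(x)=\sum_{n\in\Z}x^n$. Set
$\Delta^{(l)}(x,y)=(\partial/\partial x)^l\,y^{-1}\delta(x/y)$. Then
\begin{equation}\label{edelta}
\Res_x\, g(x)\Delta^{(l)}(x,y)=(-1)^l g^{(l)}(y)
\qquad\text{for } g\in\C[x,x^{-1}].
\end{equation}

For a series $\phi(x)=\sum_{n\in\Z}\phi_nx^{-n-1}$ and $g\in\C[t,t^{-1}]$,
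write $\phi[g]=\Res_t\,g(t)\phi(t)$. Integration by parts gives
\begin{equation}\label{eparts}
\phi'[g]=-\phi[g'].
\end{equation}
Consider series with coefficients in a Lie algebra. By (\ref{edelta}) and
(\ref{eparts}), a relation with finitely many terms
\begin{equation}\label{eope}
[\phi(x),\psi(y)]=\sum_i\chi_i^{(k_i)}(y)\,\Delta^{(l_i)}(x,y)
\end{equation}
is equivalent to
\begin{equation}\label{etest}
\bigl[\phi[g],\psi[h]\bigr]
=\sum_i(-1)^{k_i+l_i}\chi_i\bigl[(g^{(l_i)}h)^{(k_i)}\bigr]
\qquad\text{for } g,h\in\C[t,t^{-1}].
\end{equation}

We now enlarge the supply of test functions. Set
\[
K=\C[z,z^{-1}],\qquad A=K[t,t^{-1},(t-z)^{-1}].
\]
Test functions are always differentiated with respect to $t$. Expansion at
$t=0$, $t=z$ and $t=\infty$ gives three $K$-algebra homomorphisms
\[
f\mapsto f_0\in K((t)),\qquad f\mapsto f_z\in K((t)),\qquad
f\mapsto f_\infty\in\C[t,t^{-1}]((z)),
\]
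each commuting with $\partial/\partial t$. For $f=t^m(t-z)^n$ they are
\begin{equation}\label{eexp}
f_0=t^m(-z+t)^n,\qquad f_z=(z+t)^mt^n,\qquad f_\infty=t^m(t-z)^n.
\end{equation}

Let $W$ be a vector space. A \emph{field} on $W$ is an element of the
$K$-module $\E(W)=\Hom(W,W((z)))$. We regard it both as a series
$\phi(z)=\sum\phi_nz^{-n-1}$ of operators and as a $K$-linear map
$W[z,z^{-1}]\to W((z))$. The identity field is denoted by $I$.

For a field $\phi$, the expression $\phi[g]=\Res_t\,g(t)\phi(t)$ defines a
$K$-linear operator in two further cases. If $g\in K((t))$ it acts on
$W[z,z^{-1}]$, because $\phi_nw=0$ for large $n$. If
$g\in\C[t,t^{-1}]((z))$ it acts on $W((z))$, by multiplication of Laurent
series in $z$.

\begin{definition}\label{dop}
Set $\widehat W=W[z,z^{-1}]\oplus\E(W)$. For $\phi\in\E(W)$ and $f\in A$,
let $\phi\op f$ be the $K$-linear operator on $\widehat W$ given by
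\[
\phi\op f\,(w,\psi)=
\bigl(\phi[f_z]\,w,\;\;\phi[f_\infty]\circ\psi-\psi\circ\phi[f_0]\bigr).
\]
It depends $\C$-linearly on $\phi$ and $K$-linearly on $f$.
\end{definition}

\begin{lemma}\label{lrules}
Let $f,g\in A$. For every field $\phi$ we have $\phi'\op f=-\phi\op{f'}$.
If fields $\phi,\psi,\chi_i$ on $W$ satisfy {\rm(\ref{eope})}, then
\[
\bigl[\phi\op f,\psi\op g\bigr]
=\sum_i(-1)^{k_i+l_i}\chi_i\bigl\langle(f^{(l_i)}g)^{(k_i)}\bigr\rangle .
\]
\end{lemma}

\begin{proof}
First, (\ref{eparts}) and (\ref{etest}) remain true for the larger classes
of test functions. For $\C[t,t^{-1}]((z))$, compare the coefficients of each
power of $z$. For $K((t))$, apply both sides to a fixed vector. Neither side
changes when all sufficiently high powers of $t$ are deleted from the test
functions, and then the identities follow by $K$-linearity.

The three expansions respect products and derivatives. Hence each of
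\[
w\mapsto\phi[f_z]w,\qquad
\eta\mapsto\phi[f_\infty]\circ\eta,\qquad
\eta\mapsto-\eta\circ\phi[f_0]
\]
obeys the two stated rules. (In the third, the minus sign compensates for
the reversed order of composition.) Left and right compositions commute, so
the sum of the last two obeys the rules as well.
\end{proof}

Two special cases of Definition \ref{dop} will be used. For $m,n\in\Z$,
\begin{align}
\phi\op{t^m}(w,\psi)&=
\Bigl(\sum_{j\ge0}\binom mj z^{m-j}\phi_jw,\;\;[\phi_m,\psi]\Bigr),
\label{etm}\\
\phi\op{(t-z)^n}(w,\psi)&=\bigl(\phi_nw,\;\phi_{(n)}\psi\bigr),
\label{etz}
\end{align}
where $\phi_{(n)}\psi$ is the usual $n$-th product of fields:
\begin{equation}\label{eprod}
(\phi_{(n)}\psi)(z)=\sum_{i\ge0}\binom ni
\Bigl((-z)^i\phi_{n-i}\,\psi(z)-(-z)^{n-i}\psi(z)\,\phi_i\Bigr).
\end{equation}
From (\ref{eprod}) one reads off
\begin{gather}
\phi_{(n)}I=0\quad(n\ge0),\qquad \phi_{(-1)}I=\phi,\label{eid}\\
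(\phi_{(n)}\psi)'=\phi_{(n)}\psi'-n\,\phi_{(n-1)}\psi.\label{eder}
\end{gather}

\section{Local vertex Lie algebras and their action on fields}

We recall the objects studied in [DLM] and attach a field to each vector of
the vacuum module.

\begin{definition}\label{dvla}
Let $U$ be a vector space with a partially defined linear map $d:U\to U$.
A \emph{local vertex Lie algebra} over $U$ is a Lie algebra $L$ with a
linear surjection $\rho:U\otimes\C[t,t^{-1}]\to L$ having the two properties
below. We write $a(n)=\rho(a\otimes t^n)$ and $a(x)=\sum_n a(n)x^{-n-1}$ for
$a\in U$.

(1) The kernel of $\rho$ is spanned by the elements
$da\otimes g+a\otimes g'$, with $a$ in the domain of $d$ and
$g\in\C[t,t^{-1}]$. In particular $(da)(x)=a'(x)$ for such $a$.

(2) For $a,b\in U$ there are finitely many $c_i\in U$ and $k_i,l_i\in\N$
with
\[
[a(x),b(y)]=\sum_i c_i^{(k_i)}(y)\,\Delta^{(l_i)}(x,y).
\]
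An $L$-module $W$ is \emph{restricted} if every $a(z)$ acts on it as a
field. We denote this field simply by $a$.
\end{definition}

By (\ref{etest}), $L^+=\rho(U\otimes\C[t])$ is a subalgebra of $L$. Let
$\U$ denote the universal enveloping algebra, let $L^+$ act trivially on
$\C$, and set
\[
V=V(L)=\U(L)\otimes_{\U(L^+)}\C,\qquad \vac=1\otimes1.
\]
To prove a linear statement about all $v\in V$, it is enough to check it for
$\vac$ and to pass from $v$ to $a(n)v$. We call this \emph{induction on $v$}.

For example, $V$ is restricted. Indeed, $a(n)\vac=0$ for $n\ge0$. By
(\ref{etest}), $[a(n),b(m)]$ is a linear combination of the elements
$c_i(n+m-k_i-l_i)$. So if each $a(z)v$ lies in $V((z))$, then so does each
$a(z)b(m)v$.

\begin{proposition}\label{paction}
Let $W$ be a restricted $L$-module. Then $a(n)\mapsto a\op{(t-z)^n}$ is a
representation of $L$ on $\widehat W$. In particular, $\E(W)$ is an
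$L$-module with $a(n)\psi=a_{(n)}\psi$. There is a unique linear map
$Y_W:V\to\E(W)$ such that
\begin{equation}\label{eY}
Y_W(\vac)=I,\qquad Y_W(a(n)v)=a_{(n)}Y_W(v)
\qquad(a\in U,\ n\in\Z,\ v\in V).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $g(t)\mapsto g(t-z)$ is an algebra homomorphism
$\C[t,t^{-1}]\to A$ that commutes with differentiation. By the first rule of
Lemma \ref{lrules}, the map $a\otimes g\mapsto a\op{g(t-z)}$ vanishes on
$\ker\rho$. By the second rule and (\ref{etest}), the induced map on $L$
preserves brackets. Formula (\ref{etz}) describes the action on the two
summands of $\widehat W$.

Condition (\ref{eY}) asks for an $L$-homomorphism sending $\vac$ to $I$.
Since $L^+I=0$ by (\ref{eid}), there is exactly one.
\end{proof}

We write $Y_W(v,z)$ for the series $Y_W(v)$, and $Y$ for $Y_V$.

\begin{lemma}\label{lbasic}
Let $W$ be a restricted $L$-module, $a\in U$ and $v\in V$.

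{\rm(1)} $Y_W(a(-1)\vac,z)=a(z)$.

{\rm(2)} The space $Y_W(V)$ is closed under $d/dz$.

{\rm(3)} On any $L$-submodule $N\subset W$, $Y_W(v,z)$ acts as $Y_N(v,z)$.

{\rm(4)} $Y(v,z)\vac\in v+zV[[z]]$.
\end{lemma}

\begin{proof}
Part (1) is (\ref{eid}). The others follow from (\ref{eY}) by induction on
$v$, the case $v=\vac$ being clear. For (2) use (\ref{eder}), and for (3)
use (\ref{eprod}). For (4), the terms $a(i)\vac$ in (\ref{eprod}) vanish, so
\[
Y(a(n)v,z)\vac=\sum_{i\ge0}\binom ni(-z)^i a(n-i)Y(v,z)\vac
\;\in\; a(n)v+zV[[z]].\qedhere
\]
\end{proof}

\section{The vertex algebra $V(L)$ and its modules}

We first recall what has to be proved (see [B], [FLM], [DLM]).

\begin{definition}\label{dva}
Let $V$ be a vector space with a vector $\vac$ and a linear map
$Y:V\to\E(V)$. Consider a vector space $W$ with a linear map
$Y_W:V\to\E(W)$ such that $Y_W(\vac)=I$ and the \emph{Jacobi identity}
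\begin{multline*}
x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)Y_W(u,x_1)Y_W(v,x_2)
-x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)Y_W(v,x_2)Y_W(u,x_1)\\
=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)Y_W(Y(u,x_0)v,x_2)
\end{multline*}
holds for all $u,v\in V$. We call $V$ a \emph{vertex algebra} if $(V,Y)$ is
such a pair and $Y(v,z)\vac\in v+zV[[z]]$ for all $v$. In that case any such
pair $(W,Y_W)$ is called a \emph{$V$-module}.
\end{definition}

Apply $\Res_{x_0}\Res_{x_1}x_0^nx_1^m$ to the Jacobi identity and put
$x_2=z$. Since
$x_2^{-1}\delta((x_1-x_0)/x_2)=x_1^{-1}\delta((x_2+x_0)/x_1)$, the three
delta functions produce the three expansions (\ref{eexp}). Thus the Jacobi
identity is equivalent to
\begin{equation}\label{ejac}
Y_W(u)[f_\infty]\circ Y_W(v)-Y_W(v)\circ Y_W(u)[f_0]
=Y_W\bigl(Y(u)[f_z]\,v\bigr)
\end{equation}
for all $f=t^m(t-z)^n$ with $m,n\in\Z$. On the right, $Y_W$ is extended
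$K$-linearly to $V[z,z^{-1}]$.

Return to $V=V(L)$. Fix a restricted $L$-module $M$ and set $W=V\oplus M$.
Let
\[
\Gamma=\{(v,Y_W(v))\mid v\in V[z,z^{-1}]\}\subset\widehat W,
\qquad \Omega=(\vac,I).
\]
By (\ref{eY}), the graph $\Gamma$ is the smallest $L$-stable $K$-submodule
of $\widehat W$ containing $\Omega$. By Lemma \ref{lbasic} (3), $Y_W(u)$
acts on $V$ as $Y(u)$. Hence (\ref{ejac}) says precisely that
\emph{$Y_W(u)\op f$ maps $\Gamma$ into itself}. We check this first on
$\Omega$.

\begin{lemma}\label{lvac}
For $\phi\in Y_W(V)$ and $f\in A$ we have $\phi\op f\,\Omega\in\Gamma$.
\end{lemma}

\begin{proof}
By partial fractions, $A$ is spanned over $K$ by the $t^m$ with $m\in\Z$ and
the $(t-z)^{-k-1}$ with $k\in\N$. Lemma \ref{lbasic} (4) gives
$\phi_j\vac=0$ for $j\ge0$, so $\phi\op{t^m}\Omega=0$ by (\ref{etm}).

By Lemma \ref{lbasic} (2), $\phi^{(k)}/k!=Y_W(v)$ for some $v\in V$. The
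first rule of Lemma \ref{lrules}, followed by (\ref{etz}), (\ref{eid}) and
Lemma \ref{lbasic} (4), now gives
\[
\phi\op{(t-z)^{-k-1}}\,\Omega=Y_W(v)\op{(t-z)^{-1}}\,\Omega
=(v,Y_W(v))\in\Gamma.\qedhere
\]
\end{proof}

Call a subset $S\subset Y_W(V)$ \emph{closed} if, for all $a\in U$ and
$\phi\in S$, the commutator $[a(x),\phi(y)]$ is a finite sum
$\sum_i\chi_i^{(k_i)}(y)\Delta^{(l_i)}(x,y)$ with all $\chi_i\in S$.

\begin{lemma}\label{lgraph}
If $S$ is closed, then $\phi\op f\,\Gamma\subset\Gamma$ for all $\phi\in S$
and $f\in A$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ consist of those $\gamma\in\Gamma$ such that
$\phi\op f\gamma\in\Gamma$ for all $\phi\in S$ and $f\in A$. It is a
$K$-submodule, and it contains $\Omega$ by Lemma \ref{lvac}. For
$\gamma\in\Gamma_0$,
\[
\phi\op f\,a(n)\gamma=a(n)\,\phi\op f\gamma
-\bigl[a\op{(t-z)^n},\phi\op f\bigr]\gamma .
\]
The first term on the right lies in $\Gamma$ because $\Gamma$ is $L$-stable.
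So does the second, because by Lemma \ref{lrules} the commutator is a finite
sum of operators $\chi\op g$ with $\chi\in S$ and $g\in A$. Thus $\Gamma_0$
is $L$-stable, and $\Gamma_0=\Gamma$.
\end{proof}

We can now prove Theorem 4.8 of [DLM], together with uniqueness.

\begin{theorem}\label{tmain}
Let $L$ be a local vertex Lie algebra over $U$. Then $V(L)$ has a unique
vertex algebra structure with vacuum $\vac$ such that $Y(a(-1)\vac,z)=a(z)$
for $a\in U$. Every restricted $L$-module $M$ has a unique $V(L)$-module
structure such that $Y_M(a(-1)\vac,z)=a(z)$ for $a\in U$.
\end{theorem}

\begin{proof}
Take $Y$ and $Y_M$ from Proposition \ref{paction}. In view of Lemma
\ref{lbasic}, only the Jacobi identity is needed for existence.

The set $\{a(z)\mid a\in U\}$ lies in $Y_W(V)$ by Lemma \ref{lbasic} (1),
and it is closed by Definition \ref{dvla} (2). So $a\op{t^m}$ preserves
$\Gamma$ by Lemma \ref{lgraph}. According to (\ref{etm}), this means that
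\[
[a(m),Y_W(v,z)]=\sum_{j\ge0}\binom mj z^{m-j}\,Y_W(a(j)v,z)
\qquad(m\in\Z,\ v\in V).
\]
By (\ref{edelta}), these equations can be written as
\[
[a(x),Y_W(v,y)]
=\sum_{j\ge0}\frac{(-1)^j}{j!}\,Y_W(a(j)v,y)\,\Delta^{(j)}(x,y).
\]
The sum is finite since $V$ is restricted. Therefore $Y_W(V)$ itself is
closed, and a second application of Lemma \ref{lgraph} shows that every
$Y_W(u)\op f$ preserves $\Gamma$. This is the Jacobi identity (\ref{ejac})
on $W=V\oplus M$. By Lemma \ref{lbasic} (3) it holds on $V$ and on $M$.

For uniqueness, consider any structures with the stated properties. Their
Jacobi identity (\ref{ejac}), with $u=a(-1)\vac$ and $f=(t-z)^n$, is the
recursion (\ref{eY}), which determines them.
\end{proof}

Finally we fix the central charges, as in Corollary 4.9 of [DLM].

\begin{corollary}
Let $\lambda$ be a linear form on $\ker d$, and let $J$ be the sum of the
spaces $(c(-1)-\lambda(c))V(L)$ for $c\in\ker d$. Then
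$V(L,\lambda)=V(L)/J$ is a quotient vertex algebra of $V(L)$. A restricted
$L$-module on which each such $c(-1)$ acts as $\lambda(c)$ is a
$V(L,\lambda)$-module.
\end{corollary}

\begin{proof}
For $c\in\ker d$ we have $c'(x)=0$, so $c(x)=c(-1)$. As
$(x-y)^r\Delta^{(l)}(x,y)=0$ for $r>l$, Definition \ref{dvla} (2) gives
$(x-y)^r[c(-1),b(y)]=0$ for $b\in U$ and large $r$. The coefficient of $x^r$
shows that $c(-1)$ is central. Hence $J$ is an $L$-submodule, and each
$Y(v,z)$ maps $J$ into $J((z))$ by Lemma \ref{lbasic} (3). By (\ref{eY}) and
(\ref{eprod}),
\[
Y_M\bigl((c(-1)-\lambda(c))v,z\bigr)=(c(-1)-\lambda(c))\,Y_M(v,z)
\]
for every restricted module $M$. For $M=V$ this shows that $J$ is a
two-sided ideal. For $M$ as in the statement it shows that $Y_M$ vanishes
on $J$.
\end{proof}

\end{document}
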